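\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\N}{\mathcal N}
\newcommand{\Jac}{\operatorname{Jac}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Finite multiplicity of CR mappings between smooth manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we determine when a CR mapping between manifolds that are only smooth ($C^\infty$) has finite multiplicity in the sense of Baouendi and Rothschild [BR1]. The definitions are recalled in Section 2. Pan [P, Theorem 1] showed that finite multiplicity is equivalent to local finiteness of the fiber, provided that both hypersurfaces are real analytic and essentially finite and that the target contains no complex curve. We show that only the last hypothesis is needed. If the source is essentially finite, the condition on the fiber is automatic for nonconstant mappings.

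\begin{theorem}
Let $M_1,M_2$ be smooth real hypersurfaces in $\C^n$, $n\ge2$, such that $M_2$ contains no complex curve. Let $f\colon M_1\to M_2$ be a smooth CR mapping and $p\in M_1$.

{\rm(a)} $f$ is of finite multiplicity at $p$ if and only if $p$ is isolated in $f^{-1}(f(p))$.

{\rm(b)} If $M_1$ is essentially finite at $p$, then $f$ is either constant near $p$ or of finite multiplicity at $p$.
\end{theorem}

Theorem 1 rests on the next two theorems, which hold in every codimension and put no condition on the target. In both, $f\colon M_1\to M_2$ is a smooth CR mapping between smooth generic submanifolds of $\C^n$ of the same codimension $d$, $1\le d<n$. We write $\Jac f\not\equiv0$ if the Jacobian vanishes identically in no neighborhood of $p$. This does not exclude that it is flat at $p$, that is, vanishes there to infinite order.

\begin{theorem}
If $M_1$ is minimal at $p$, the following are equivalent.
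\begin{itemize}
\item[(i)] $f$ is of finite multiplicity at $p$ and $\Jac f\not\equiv0$.
\item[(ii)] $p$ is isolated in $f^{-1}(f(p))$ and $\Jac f\not\equiv0$.
\item[(iii)] $f$ is finite to one in a neighborhood of $p$.
\item[(iv)] The formal holomorphic mapping of $f$ at $p$ is finite.
\end{itemize}
In this case $f$ is CR transversal at $p$, and its multiplicity is the number of preimages near $p$ of any regular value near $f(p)$.
\end{theorem}

\begin{corollary}
An injective smooth CR mapping between such manifolds is a local diffeomorphism at every point where $M_1$ is minimal.
\end{corollary}

\begin{theorem}
Let $M_1$ be of finite type and holomorphically nondegenerate at $p$, and let $\Jac f\not\equiv0$. Then $\Jac f$ is not flat at $p$, and $f$ is CR transversal at $p$. If $M_1$ is essentially finite at $p$, then {\rm(i)--(iv)} hold.
\end{theorem}

Finite type is meant in the sense of Kohn and Bloom--Graham. We do not know whether minimality would suffice in Theorem 3 when $d\ge2$.

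In view of Theorem 1 one might expect every nonconstant smooth CR mapping between hypersurfaces without complex curves to have finite multiplicity. This is false.

\begin{theorem}
There are smooth real hypersurfaces $M_1,M_2$ through $0$ in $\C^5$, neither containing a complex curve, and a smooth CR mapping $f\colon M_1\to M_2$ that is flat at $0$ but not constant near $0$.
\end{theorem}

The closest earlier result is that of Baouendi, Huang and Rothschild [BHR]. For smooth hypersurfaces they obtain transversality and finite multiplicity when $M_1$ is everywhere essentially finite, $\Jac f\not\equiv0$, and the fiber through $p$ is compact. Theorem 3 removes the compactness. For an isolated fiber, Theorem 2 replaces essential finiteness by minimality. For results under convexity assumptions, see [F], [BC] and [BR3]. For real analytic manifolds, see [BR1], [DP] and [M]. The transversality theorems of [BR2], [ER] and [ES] concern holomorphic or formal mappings, and give no information when $f$ is flat.

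Our proofs use the approximation theorem of [BT] and Tumanov's analytic discs [T], which were applied to the Hopf lemma in [BR3]. Symmetric functions of the inverse branches are used in [BB], [P] and [BHR]. We form them on $M_2$ itself, in the spirit of [HL]. The proof of Theorem 3 combines complete differential systems, as in [H] and [E], with a factorization argument suggested by [ES].

Section 2 derives Theorem 1 from Theorems 2 and 3. Theorems 2, 3 and 4 are proved in Sections 3, 4 and 5.

\section{Proof of Theorem 1}

We first fix notation and recall the definitions; see [BER] for background. Take $p=f(p)=0$. Let $\rho,\rho'$ be $\R^d$-valued defining functions of $M_1,M_2$, and let $L_1,\dots,L_{n-d}$ be a basis of the $(0,1)$ vector fields tangent to $M_1$.

If $h$ is a smooth CR function on $M_1$, then $dh=\sum(\partial_jh)\,dZ_j$ with uniquely determined smooth CR functions $\partial_jh$. The matrix $f'=(\partial_jf_i)$ is the complex linear extension of $df$. We put $J=\Jac f=\det f'$. Thus $J(x)\ne0$ exactly when $f$ is a local diffeomorphism at $x$.

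The \emph{formal mapping} of $f$ is $F(Z)=\sum\partial^\alpha f(0)Z^\alpha/\alpha!$. It is \emph{finite} if the ideal $(F)$ has finite codimension in $\C[[Z]]$. Writing $\rho(Z,\zeta)$ for the complexified Taylor series of $\rho$, the \emph{multiplicity} of $f$ at $0$ is
\[
\dim\C[[Z]]/(F(Z),\rho(Z,0)).
\]
For hypersurfaces this is the definition of [BR1] and [P]. Let $\m$ be the maximal ideal of $\C[[Z]]$. An ideal $I$ has finite codimension if and only if $\dim\C[[Z]]/(I+\m^s)<s$ for some $s$. Hence finite multiplicity and finiteness of $F$ are open conditions on the point $p$.

Put $\theta=\partial\rho/\partial Z$ and $\theta'=(\partial\rho'/\partial Z)\circ f$. These are $d\times n$ matrices on $M_1$. There are a smooth \emph{real} $d\times d$ matrix $a$ and a formal matrix $\hat a$, with $\hat a(0,0)=a(0)$, such that
\begin{equation}\label{basic}
\theta'f'=a\theta,\qquad \rho'(F(Z),\bar F(\zeta))=\hat a(Z,\zeta)\rho(Z,\zeta).
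\end{equation}
The mapping is \emph{CR transversal} at the points where $\det a\neq0$.

After a linear change of coordinates, $\rho(Z,\zeta)=0$ can be solved as
\[
\tau=Q(\chi,Z)=\sum q_\alpha(Z)\chi^\alpha,\qquad \zeta=(\chi,\tau)\in\C^{n-d}\times\C^d .
\]
We call $M_1$ \emph{essentially finite} at $0$ if the components of all $q_\alpha-q_\alpha(0)$ generate an ideal of finite codimension. We call it \emph{holomorphically nondegenerate} at $0$ if some determinant $D$, formed from $n$ rows of the matrices $L^\alpha\theta$, is not flat at $0$. The first property implies the second. Indeed, in the formal coordinates $(\chi,Z)$ we may take $L_j=\partial/\partial\chi_j$, and $\theta$ is an invertible matrix times $\partial Q/\partial Z$. Essential finiteness forces the Jacobian matrix of the $q_\alpha$ to have generic rank $n$.

The manifold $M_1$ is of \emph{finite type} at $0$ if the $L_j$, the $\bar L_j$ and their iterated brackets span $\C T_0M_1$. An essentially finite hypersurface is of finite type. It is \emph{minimal} at $0$ if, in every neighborhood of $0$, the orbit of $0$ under the fields $\Re L_j,\Im L_j$ is open. Finite type implies minimality. A hypersurface is minimal at $0$ exactly when it contains no complex hypersurface through $0$.

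When $M_1$ is minimal at $0$, we always replace it by such an orbit. The support of a CR function is a union of orbits [Tr, Chapter II]. Consequently
\begin{equation}\label{dense}
\text{a CR function $h\not\equiv0$ of class $C^1$ on $M_1$ is nonzero on a dense set.}
\end{equation}

\begin{proof}[Proof of Theorem 1]
We use Theorems 2 and 3, whose proofs are independent of this one.

Suppose that $M_1$ contains a complex curve $\gamma(t)$ with $\gamma(0)=x$. Then $f\circ\gamma$ is holomorphic with values in $M_2$, so it is constant and $x$ is not isolated in its fiber. Setting $\bar t=0$ in the Taylor series of $\rho(\gamma(t),\overline{\gamma(t)})=0$ shows that all generators of the ideal defining the multiplicity at $x$ vanish on $\gamma$. So the multiplicity at $x$ is infinite. This settles the case in which $M_1$ is not minimal at $0$.

Let $M_1$ be minimal at $0$. The case of constant $f$ is trivial, and if $J\not\equiv0$, Theorems 2 and 3 apply. There remains the case in which the maximal rank $r$ of $f'$ satisfies $0<r<n$. We show that then both conditions in (a) fail and $M_1$ is not essentially finite.

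Let $\Delta\not\equiv0$ be an $r\times r$ minor of $f'$. By \eqref{dense}, $W=\{\Delta\ne0\}$ is dense. Suppose that $\ker f'(x)\not\subset T_xM_1$ at some $x\in W$. Then $\ker f'+TM_1=\C^n$ near $x$, so $df(TM_1)=f'(\C^n)$ is a complex subspace of dimension $r$. By the rank theorem $M_2$ contains a complex manifold of dimension $r$, which is excluded. Thus $\ker df=\ker f'$ on $W$, and the fibers of $f|_W$ are complex manifolds of dimension $n-r>0$.

It follows that the multiplicity is infinite on $W$, and hence at $0$ by openness. Next, suppose that $0$ is isolated in its fiber, and take a compact neighborhood $E$ of $0$ with $0\notin f(\partial E)$. For $x\in W$ near $0$, the set $E\cap f^{-1}(f(x))$ is a compact subset of the interior of $E$. On it $\log|\Delta|+|Z|^2$ attains its maximum at a point of $W$. This is impossible, since the function is strictly plurisubharmonic on the fiber there.

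Finally, by Cramer's rule $\ker f'$ contains a nowhere vanishing vector $Y$ of CR functions on $W$. From $\theta Y=0$ we get $(L^\alpha\theta)Y=0$ for all $\alpha$. So every determinant $D$ vanishes identically, and $M_1$ is not essentially finite.
\end{proof}

We end the section with three examples. In each the fiber over $f(0)$ is $\{0\}$ near $0$ and the multiplicity is infinite. Let $H=\{\Im w=|z|^2\}$.

If $M_2$ contains a complex curve $\gamma$, take $f=\gamma(w)$ on $H$. Thus the targets in Theorem 1 are exactly those for which (a) always holds.

The mapping $(zw,w,0)$ sends $H\subset\C^2$ into $\{\Im Z_3=|Z_1|^2-|Z_2|^2\Im Z_2\}$, a real analytic hypersurface with no complex curve near $0$. So the dimensions must be equal.

The mapping $(z,w,t)\mapsto(z,w,0)$ sends the finite type manifold $\{\Im w=|z|^2,\ \Im z=|t|^2\}\subset\C^3$ into $H\times\R$. So for $d\ge2$ the absence of complex curves in the target cannot replace $\Jac f\not\equiv0$.

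\section{Proof of Theorem 2}

We quote two results on a smooth generic submanifold $M$ through $0$.

\begin{thmA}[{[BT], [HM]; see [BCH, Chapter II]}]
Every neighborhood $U$ of $0$ in $M$ contains a neighborhood $U_0$ with the following property. Each smooth CR function on $U$ is a limit of entire functions in $C^\infty(U_0)$. Each bounded CR distribution on $U$ is a limit of entire functions in $L^s(U_0)$, $1\le s<\infty$.
\end{thmA}

Write $M$ as $\Im w=\phi(z,\Re w)$ with $\phi(0)=0$ and $d\phi(0)=0$. Analytic discs will be of class $C^{1,1/2}$ on the closed unit disc, and ``small'' refers to this norm. Let $x\in M$ be near $0$, and let $\xi$ be a small disc in $\C^{n-d}$ with $\xi(1)=0$. Bishop's equation gives a unique small disc $A_{x,\xi}$ attached to $M$ with $z$-component $z(x)+\xi$ and $A_{x,\xi}(1)=x$. It depends smoothly on $(x,\xi)$ [BER, Chapter VI].

An attached disc $A$ has \emph{defect zero} if $\lambda=0$ is the only continuous real row vector on the circle for which $\lambda\cdot(\partial\rho/\partial Z)\circ A$ extends holomorphically to the disc.

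\begin{thmB}[{[T], [BRT]}]
A small disc $A_{0,\xi}$ has defect zero if and only if $\xi\mapsto A_{0,\xi}(-1)\in M$ is a submersion at $\xi$. In that case $\xi\mapsto iA_{0,\xi}'(1)\in T_0M$ is also a submersion at $\xi$. If $M$ is minimal at $0$, there are arbitrarily small discs $A_{0,\xi}$ of defect zero.
\end{thmB}

If $h$ is a smooth CR function and $A$ is a small attached disc, then by Theorem A the function $h\circ A$ on the circle extends holomorphically. The extension, also written $h\circ A$, is of class $C^{1,1/2}$ on the closed disc.

The next lemma does not require the disc to be transversal to $M$.

\begin{lemma}\label{mean}
Let $U$ be a neighborhood of $0$ in $M$, and let $A=A_{0,\xi}$ be a sufficiently small disc of defect zero. There are $c,C>0$ and, for small $\delta>0$, probability measures $\mu_\delta$ on $U$ such that
\[
\sup_{B(A(1-\delta),c\delta)}|h|\le C\int|h|\,d\mu_\delta\qquad\text{for all entire }h .
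\]
Each $\mu_\delta$ has a bounded density, and $\mu_\delta$ tends weakly to the unit mass at $0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
We have $T_0M+iT_0M=\C^n$. So Theorem B gives an affine family $\xi(\tau)$, $\tau\in\R^d$, with $\xi(0)=\xi$, such that the differential of $\tau\mapsto A'_{0,\xi(\tau)}(1)$ at $0$ maps onto a complement of $T_0M$. Let $x(y)\in M$ be the point over $y\in T_0M$. Put $A^{y,\tau}=A_{x(y),\xi(\tau)}$ and
\[
\Psi_\delta(y,\tau)=\delta^{-1}\bigl(A^{\delta y,\tau}(1-\delta)-A(1-\delta)\bigr).
\]
Since $A^{y,\tau}(1)=x(y)$, the maps $\Psi_\delta$ converge in $C^1$ near $0$ to
\[
y-(A^{0,\tau})'(1)+A'(1),
\]
a local diffeomorphism at $0$. Hence there are a small ball $E$ about $0$ and $c>0$ such that, for small $\delta$, $\Psi_\delta$ is a diffeomorphism on $E$ with uniformly bounded Jacobian and $\Psi_\delta(E)\supset B(0,2c)$.

Apply the mean value inequality in $\C^n$, and then the Poisson inequality on each disc. With $P$ the Poisson kernel, we get
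\[
\sup_{B(A(1-\delta),c\delta)}|h|\le C\int_E\int_{-\pi}^{\pi}|h(A^{\delta y,\tau}(e^{it}))|\,P_{1-\delta}(t)\,dt\,dy\,d\tau .
\]
After normalization the right side defines $\mu_\delta$. For small discs, $x\mapsto A_{x,\xi(\tau)}(e^{it})$ is uniformly $C^1$ close to the identity, so $\mu_\delta$ has a bounded density. The measures concentrate at $0$ because $P_{1-\delta}$ concentrates at $t=0$.
\end{proof}

In Lemmas \ref{disc}, \ref{finite} and \ref{hopf} we assume that $M_1$ is minimal at $0$ and that $J\not\equiv0$.

\begin{lemma}\label{disc}
{\rm(a)} The set $\{J\ne0\}$ is dense and connected.

{\rm(b)} There are arbitrarily small discs $A$ attached to $M_1$, with $A(1)=0$ and $J\circ A\not\equiv0$, such that $A$ and $f\circ A$ have defect zero. The vector $iA'(1)$ can be taken in any given dense subset of $T_0M_1$.
\end{lemma}

\begin{proof}
(a) Let $W$ be a component of $\{J\ne0\}$. The function equal to $J^2$ on $W$ and to $0$ elsewhere is $C^1$ and CR. By \eqref{dense}, $W$ is dense.

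(b) By Theorem B, defect zero is an open condition. By the same theorem and (a), we can perturb a small disc of defect zero so that $J(A(-1))\ne0$, and then so that $iA'(1)$ lies in the given set.

Suppose that $\lambda$ is real and that $\lambda\,\theta'(A)$ has a holomorphic extension $\eta$. By \eqref{basic}, $\eta\cdot(f'\circ A)$ is a holomorphic extension of $\lambda\,a(A)\theta(A)$. It vanishes, because $\lambda\, a(A)$ is real and $A$ has defect zero. Since $J\circ A\not\equiv0$, we get $\eta=0$, and so $\lambda=0$.
\end{proof}

The following is the main step.

\begin{lemma}\label{finite}
If $0$ is isolated in $f^{-1}(0)$, then $F$ is finite.
\end{lemma}

\begin{proof}
Choose bounded oriented neighborhoods $U\subset M_1$ and $U'\subset M_2$ of $0$, with $U'$ connected, such that $f\colon U\to U'$ is proper and $U\cap f^{-1}(0)=\{0\}$. By Lemma \ref{disc}(a) the real Jacobian of $f$ does not change sign. By degree theory, all regular values have the same number $m\ge1$ of preimages. We shall prove that $Z_i^m\in(F)$ for each $i$.

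Fix $i$. For regular values $y$, hence almost everywhere on $U'$, put
\[
s_j(y)=\sum_{x\in U,\ f(x)=y}Z_i(x)^j,\qquad 1\le j\le m .
\]
These functions are bounded, and by properness they tend to $0$ as $y\to0$. They are CR distributions. Indeed, let $dZ=dZ_1\wedge\dots\wedge dZ_n$ and let $\varphi$ be a test form of degree $n-d-1$ on $U'$. Then
\[
\int_{U'}s_j\,dZ\wedge d\varphi=\pm\int_UZ_i^jJ\,dZ\wedge d(f^*\varphi)=0,
\]
because $Z_i^jJ$ is CR and $f^*\varphi$ has compact support. Newton's identities give polynomials $e_j$ in $s_1,\dots,s_m$, of degree at most $m$ and without constant term, such that
\begin{equation}\label{integral}
Z_i^m+\sum_{j=1}^m(e_j\circ f)\,Z_i^{m-j}=0\quad\text{almost everywhere on }U\cap\{J\ne0\}.
\end{equation}
Apply Theorem A to the $s_j$ in $L^m$. We obtain entire functions $e_j^\nu$ converging to $e_j$ in $L^1(U_0')$, for some neighborhood $U'_0$ of $0$. We also obtain entire mappings $f^\nu$ converging to $f$, uniformly with all derivatives, on a neighborhood $U_0\subset U\cap f^{-1}(U_0')$ of $0$.

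Take $A$ from Lemma \ref{disc}(b) so small that Lemma \ref{mean} applies to $(A,U_0)$ and to $(f\circ A,U_0')$. Put
\[
p_\delta=A(1-\delta),\qquad p'_\delta=(f\circ A)(1-\delta).
\]
By Lemma \ref{mean}, $f^\nu$ converges uniformly on $B(p_\delta,c\delta)$ to a holomorphic mapping $f_\delta$, and $e_j^\nu$ converges uniformly on $B(p'_\delta,c\delta)$ to a holomorphic function $e_{j,\delta}$. Since $e_j$ is bounded and tends to $0$ at $0$, the same lemma gives
\begin{equation}\label{small}
\sup_{B(p'_\delta,c\delta)}|e_{j,\delta}|\to0\qquad(\delta\to0).
\end{equation}
We also have $\partial^\alpha f_\delta(p_\delta)=(\partial^\alpha f\circ A)(1-\delta)=\partial^\alpha f(0)+O(\delta)$ for every $\alpha$. Thus, as power series in $Z$,
\begin{equation}\label{taylor}
f_\delta(p_\delta+Z)=p'_\delta+F(Z)+\delta E_\delta(Z),
\end{equation}
where $E_\delta(0)=0$ and each coefficient of $E_\delta$ stays bounded as $\delta\to0$.

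We now carry \eqref{integral} to $p_\delta$. The function $|J|^2$ is the real determinant of $f'$, so it is at most a constant times the modulus of the real Jacobian of $f$. By a change of variables and \eqref{integral},
\[
J^2\Bigl(Z_i^m+\sum_j(e_j^\nu\circ f)Z_i^{m-j}\Bigr)\to0\quad\text{in }L^1(U_0).
\]
By Lemma \ref{mean}, the holomorphic extensions of these functions to $B(p_\delta,c\delta)$ tend to $0$. The extension of $J$ is not identically zero, since $J\circ A\not\equiv0$. Hence
\begin{equation}\label{ext}
Z_i^m+\sum_j(e_{j,\delta}\circ f_\delta)\,Z_i^{m-j}=0\quad\text{near }p_\delta .
\end{equation}

Fix $s$. Replace $Z$ by $p_\delta+Z$ in \eqref{ext} and pass to the finite dimensional algebra $\C[[Z]]/((F)+\m^s)$. By \eqref{taylor}, the class of $e_{j,\delta}(f_\delta(p_\delta+Z))$ is that of
\[
\sum_{|\alpha|<s}\frac{\delta^{|\alpha|}\,\partial^\alpha e_{j,\delta}(p'_\delta)}{\alpha!}\,E_\delta(Z)^\alpha .
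\]
This tends to $0$ with $\delta$, by \eqref{small} and the Cauchy estimates. Since $p_\delta\to0$, we conclude that $Z_i^m\in(F)+\m^s$ for all $s$. By Krull's theorem $Z_i^m\in(F)$.
\end{proof}

For the converse direction we need an elementary inequality.

\begin{lemma}\label{division}
Let $u,v$ be smooth complex functions and $V$ a smooth complex vector field near the origin of a Euclidean space. If $V(uv)=0$ and $uv$ is not flat at $0$, then $|Vu|\le C|u|$ near $0$.
\end{lemma}

\begin{proof}
We may assume $u(0)=0$. Let $r\ge1$ be the order of $g=uv$ at $0$, and let $T$ be a constant vector field with $T^rg(0)\ne0$. For a smooth function $h$ and $x$ near $0$ put
\[
h_x(s,t)=\sum_{i+j<2r}(T^iV^jh)(x)\frac{s^it^j}{i!\,j!},\qquad s,t\in\C .
\]
Then $g_x$ does not depend on $t$, and $u_xv_x=g_x+O((|s|+|t|)^{2r})$ uniformly in $x$. By Weierstrass preparation, on a fixed small bidisc,
\[
u_x(s,t)=e_x(s,t)\prod_{j=1}^l(s-\sigma_j(x,t)),\qquad |g_x(s)|\ge c\prod_{i=1}^r|s-\tau_i(x)| .
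\]
Here $l\le r$, the holomorphic functions $e_x$ and $1/e_x$ are uniformly bounded, and $\sigma_j,\tau_i\to0$ as $(x,t)\to0$.

If $(s,t)$ is a small zero of $u_x$ with $|t|\le2|s|$, then $|g_x(s)|\le C|s|^{2r}$. So $s$ lies in the union $E_x$ of the discs $\{|s-\tau_i|\le C_1|\tau_i|^2\}$, where $C_1$ is independent of $x$.

Fix a small $x$ with $u(x)\neq0$. Each $\sigma_j(x,0)$ is nonzero and lies in a component $G\ne\{0\}$ of $E_x$. Let $\epsilon$ be the largest modulus of a $\tau_i$ in $G$. Then $G$ has diameter $O(\epsilon^2)$, so $|s|>\epsilon/2$ on $G$. For $|t|<\epsilon$, every root $\sigma_j(x,t)$ in a small neighborhood of $G$ therefore lies in $G$. Hence the number of roots in $G$ is constant, and their product $P_G(t)$ is holomorphic for $|t|<\epsilon$, with $P_G(t)/P_G(0)=1+O(\epsilon)$. The Cauchy estimate gives $P_G'(0)/P_G(0)=O(1)$. Thus
\[
\frac{Vu(x)}{u(x)}=\frac{\partial_te_x(0,0)}{e_x(0,0)}+\sum_G\frac{P_G'(0)}{P_G(0)}
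\]
is bounded independently of $x$. Since $u$ is not flat, $\{u\ne0\}$ is dense near $0$, and the lemma follows.
\end{proof}

\begin{lemma}\label{hopf}
If $J$ is not flat at $0$, or if $f$ is of finite multiplicity at $0$, then $f$ is CR transversal at $0$.
\end{lemma}

\begin{proof}
By \eqref{basic}, $J=uv$, where $u=\det a$ is real and $v$ is the determinant of $f'\colon\ker\theta\to\ker\theta'$ in suitable smooth frames.

Suppose that $J$ is not flat. Lemma \ref{division} gives $|L_ju|\le C|u|$. As $u$ is real, the same bound holds for $\Re L_j$ and $\Im L_j$. If $u(0)=0$, then by Gronwall's inequality $u$ vanishes on the local orbit of $0$, which is open. This is impossible, so $u(0)\ne0$.

Now suppose that the multiplicity is finite. It suffices to show that $J$ is not flat. By \eqref{basic}, $F$ maps the formal manifold $\{\rho(Z,0)=0\}$ into $\{\rho'(Z,0)=0\}$. This restriction is finite by hypothesis, so its Jacobian is not zero. Up to a unit, that Jacobian is obtained by setting $\zeta=0$ in the Taylor series of $v$. Hence $v$ has finite order $r$ at $0$.

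Choose $A$ as in Lemma \ref{disc}(b), with $iA'(1)$ not a zero of the leading homogeneous part of $v$. Then $v(A(e^{it}))=t^rb(t)$ for small $t$, where $b$ is H\"older continuous and $b(0)\ne0$. By Privalov's theorem there is a function $g$, holomorphic in the disc and continuous on its closure, with $\Im g(e^{it})=\arg b(t)$ for small $t$. The function $e^{-g}(J\circ A)$ is real on an arc about $1$, so it extends holomorphically across that arc. It is not identically zero, so it has finite order at $1$. Therefore $J$ is not flat.
\end{proof}

The last lemma is known (see [BR2], [ER]). We include its short proof.

\begin{lemma}\label{ideal}
If $f$ is CR transversal at $0$, then $(F)$ contains the components of $\rho(Z,0)$ and of all $q_\alpha-q_\alpha(0)$.
\end{lemma}

\begin{proof}
The matrix $\hat a$ in \eqref{basic} is invertible. Setting $\zeta=0$ gives the first assertion. For $\zeta=(\chi,Q(\chi,0))$ we have $\rho(0,\zeta)=0$, and hence $\rho'(0,\bar F(\zeta))=0$. So the components of $\rho(Z,\zeta)$ lie in $(F)\C[[Z,\chi]]$. But $\rho(Z,\zeta)$ is an invertible matrix times $Q(\chi,Z)-Q(\chi,0)$.
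\end{proof}

\begin{proof}[Proof of Theorem 2]
Lemma \ref{finite} gives (ii)$\Rightarrow$(iv). A finite formal mapping has nonzero Jacobian, so (iv)$\Rightarrow$(i). By Lemmas \ref{hopf} and \ref{ideal}, (i) implies transversality and (iv), and the multiplicity then equals $\mu=\dim\C[[Z]]/(F)$.

Assume (iv), say $\m^r\subset(F)$, and let $P$ be the Taylor polynomial of $F$ of degree $r$. By Nakayama's lemma $(P)=(F)$, so $|P(Z)|\ge c|Z|^r$ near $0$. Extend $f$ to a smooth mapping $\tilde f$ near $0\in\C^n$ with $\tilde f=P+O(|Z|^{r+1})$. Then $0$ is an isolated zero of $\tilde f$. Since (iv) is an open condition, every point near $0$ is isolated in its fiber, and (iii) holds on a small compact neighborhood. The rank theorem gives (iii)$\Rightarrow$(ii).

Finally, the local degree of $\tilde f$ at $0$ is that of $P$, namely $\mu$. By transversality $\tilde f^{-1}(M_2)=M_1$ near $0$, and $\tilde f$ induces an isomorphism of the normal bundles. So the local degree of $f\colon M_1\to M_2$ is $\pm\mu$. By Lemma \ref{disc}(a), all preimages of a regular value contribute the same sign, so there are $\mu$ of them.
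\end{proof}

\begin{proof}[Proof of Corollary 1]
Condition (iii) holds, and the last assertion of Theorem 2 gives $\mu=1$. Thus $(F)=\m$ and $J(0)\ne0$.
\end{proof}

\section{Proof of Theorem 3}

We shall show that $(f')^{-1}$ satisfies a linear differential system whose formal singularities can be removed. This limits its growth. Let $x$ be real coordinates on $M_1$ centered at $0$.

\begin{lemma}\label{ray}
Let $M_1$ be of finite type and holomorphically nondegenerate at $0$. Suppose that for every $\xi$ in a nonempty open set of directions, $J(t\xi)\ne0$ for all small $t>0$. Then $J$ is not flat at $0$.
\end{lemma}

\begin{proof}
Let $R=\C[[x]]$, and let $K$ be its field of fractions. Let $\mathcal A$ be the ring of fractions of smooth germs at $0$ with nonflat denominators. It is a local ring. Its maximal ideal $\mathfrak f$ consists of the fractions with flat numerator, and $\mathcal A/\mathfrak f=K$ by Borel's theorem. Smooth vector fields preserve $\mathfrak f$.

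We work in the $\mathcal A$-module of germs at $0$ of smooth functions on $\{J\ne0\}$, with the same denominators inverted. An identity in this module means an identity of functions on $\{J\ne0\}$ near $0$, after multiplication by a nonflat germ.

The entries of $B=(f')^{-1}$ are CR functions on $\{J\neq0\}$. Let $\N_k$ be the $\mathcal A$-module generated by their derivatives of order at most $k$. It is generated by the entries of the $\partial^\alpha B$, $|\alpha|\le k$, which are CR. So the $L_j$ preserve $\N_k$, and the $\bar L_j$ preserve the conjugate module $\overline{\N}_k$. Put $\N=\bigcup\N_k$.

\smallskip
\emph{Claim 1: $\N=\overline\N$, and $\N$ is finitely generated.}

Choose a smooth matrix $\sigma$ with $\theta'\sigma=I$. By \eqref{basic}, $a$ is invertible on $\{J\neq0\}$ and $\theta B=a^{-1}\theta'$. Thus $\theta B\sigma=a^{-1}$ is real, and
\[
\theta B=\bar\theta\,\bar B\,\bar\sigma\,\theta' .
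\]
Apply $L^\alpha$. The left side becomes $(L^\alpha\theta)B$. Since some determinant $D$ is a unit of $\mathcal A$, Cramer's rule gives $\N_0\subset\overline\N_r$ for some $r$. Differentiating and conjugating, we get
\[
\N_k\subset\overline\N_{k+r}\subset\N_{k+2r}.
\]
Hence $\N=\overline\N$. Moreover, if $V$ is one of the $L_j$ or $\bar L_j$, then \emph{every} power of $V$ maps $\N_k$ into $\N_{k+2r}$.

Let $W$ be an iterated bracket of length $l$ of these fields. The corresponding group commutator and the Campbell--Hausdorff formula give an identity of formal series in $t$,
\[
e^{\pm tV_1}\cdots e^{\pm tV_s}=\exp\bigl(t^lW+t^{l+1}W'+\cdots\bigr).
\]
Here each $V_i$ is an $L_j$ or an $\bar L_j$, and all coefficients in the exponent are vector fields. Every coefficient on the left maps $\N_k$ into $\N_{k+2rs}$. The coefficient of $t^{lN}$ on the right is $W^N/N!$ plus an operator of order less than $N$. Therefore
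\[
W^N\N_k\subset\N_{k+N-1}\qquad(N>2rs,\ k\ge0).
\]
By finite type, finitely many such brackets $W_i$ form a frame near $0$, and one $N$ serves for all of them. For large $k$, each monomial of degree $k$ in the $W_i$ has a factor $W_i^N$, modulo operators of lower order. So $\N_k=\N_{k-1}$ for large $k$. This proves Claim 1.

\smallskip
Thus $E=\N/\mathfrak f\N$ is a finite dimensional vector space over $K$, on which vector fields act by the Leibniz rule. Call a subset of $E$ \emph{stable} if all smooth vector fields preserve it.

\smallskip
\emph{Claim 2: $E$ is spanned by a stable, finitely generated $R$-submodule $\Lambda$.}

Choose a basis $e$ of $E$ consisting of classes of CR functions, and write it as a column. By Claim 1, $\bar e$ is also a basis. Write $\partial_ie=\omega_ie$ with matrices $\omega_i$ over $K$. Since $e$ and $\partial_ie$ are CR, we have $L_j\omega_i=0$. For any vector field $V$ we have $Ve=\sum_i(VZ_i)\omega_ie$.

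Let $g$ be a prime element of the factorial ring $R$. If all the $L_j$ and $\bar L_j$ preserved the ideal $(g)$, so would their brackets, and hence all $\partial/\partial x_i$. This is impossible, as one sees by comparing orders.

Suppose that $L_jg\notin(g)$ for some $j$. Then every element of $K$ killed by $L_j$ lies in the localization $R_{(g)}$. Indeed, if $h$ is a unit of $R_{(g)}$ and $s>0$, then $L_j(g^{-s}h)=0$ would give $sh\,L_jg=g\,L_jh$. So the $\omega_i$ have entries in $R_{(g)}$, and the span $\Lambda_g=R_{(g)}e$ is stable. In the remaining case some $\bar L_jg\notin(g)$, and in the same way $\Lambda_g=R_{(g)}\bar e$ is stable.

The intersection $\Lambda=\bigcap_g\Lambda_g$ is stable. Choose $b\in R\setminus\{0\}$ that clears the denominators of both transition matrices between $e$ and $\bar e$. Since $\bigcap_gR_{(g)}=R$, we have $bRe\subset\Lambda\subset b^{-1}Re$. As $R$ is Noetherian, Claim 2 follows.

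\smallskip
Lift a finite set of generators of $\Lambda$ to a column $Y$ of elements of $\N$. By Nakayama's lemma they generate $\N$ over $\mathcal A$. Thus the entries of $B$ are $\mathcal A$-linear combinations of those of $Y$, and by stability
\[
\partial Y/\partial x_i=(G_i+H_i)Y ,
\]
where the matrices $G_i$ are smooth and the $H_i$ have entries in $\mathfrak f$. These finitely many relations are identities of functions on $\{hJ\ne0\}$ near $0$, for a single nonflat germ $h$ that is a multiple of all denominators.

Choose one of the given directions $\xi$ on which the leading homogeneous part of $h$ does not vanish. For small $t>0$ the point $t\xi$ lies in $\{hJ\ne0\}$, and $G_i(t\xi)$ and $H_i(t\xi)$ are bounded. By Gronwall's inequality $Y(t\xi)$ is bounded as $t\to0$. Hence $|B(t\xi)|\le t^{-C}$ for some $C$ and small $t$. Since $J=1/\det B$, it is not flat.
\end{proof}

\begin{proof}[Proof of Theorem 3]
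We may assume that $M_1$ is of finite type everywhere and that $\{J\ne0\}$ is dense. Fix a determinant $D$ that is not flat at $0$. We first show that $J\neq0$ wherever $D\ne0$.

Otherwise there is a coordinate ball in $\{J\ne0\}$ with a boundary point $x$ at which $J(x)=0$ and $D(x)\ne0$. Lemma \ref{ray} applies at $x$, with the directions pointing into the ball. So $J$ is not flat at $x$, and $a(x)$ is invertible by Lemma \ref{hopf}. Near $x$, \eqref{basic} gives
\[
L^\alpha\theta=L^\alpha(a^{-1}\theta')\,f' .
\]
Thus $D$ is a smooth multiple of $J$ near $x$, a contradiction.

For an open dense set of directions $\xi$ we have $D(t\xi)\ne0$, and hence $J(t\xi)\ne0$, for small $t>0$. By Lemma \ref{ray}, $J$ is not flat at $0$. By Lemma \ref{hopf}, $f$ is CR transversal at $0$. If $M_1$ is essentially finite, then $F$ is finite by Lemma \ref{ideal}, and Theorem 2 gives the rest.
\end{proof}

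\section{Proof of Theorem 4}

The fiber of our mapping will contain no complex curve because it misses a dense family of coordinate hyperplanes. This device is Stolzenberg's [S]. The recursion below is of the push-out type of [DE].

Use coordinates $(z,w)\in\C^4\times\C$ and put
\[
X=\{\max_j|z_j|\le1,\ |w|\le1,\ \Im w\ge-|\Re w|\}.
\]
On $X$ we have $|1-itw|\ge\max(1,t|w|)/\sqrt2$ for $t>0$. A function is called smooth on $X$ if all its derivatives extend continuously from the interior. By Whitney's theorem it then has a smooth extension to $\C^5$.

\begin{lemma}\label{proper}
There are a compact set $K\subset X\cap\{w=0\}$, which contains $0$ but no complex curve, and a proper smooth mapping $h\colon X\setminus K\to\C^2$ with the following properties. It is holomorphic in the interior of $X$. It and each of its derivatives are $O(\exp|w|^{-1/5})$. The mapping $(h,z_3,z_4,w)$ is constant on no complex curve in the interior of $X$.
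\end{lemma}

\begin{proof}
Enumerate as $\ell_1,\ell_2,\dots$ the functions $1-z_j/b$, where $1\le j\le4$ and $b\in\mathbb Q[i]\setminus\{0\}$. Start with $h_0=0$, $h_1=2$ and $R_1=1$. Given $h_{\nu-1}$, $h_\nu$ and $R_\nu<|h_\nu(0)|$, put
\[
R_{\nu+1}=4\bigl(\nu+1+\sup_X|h_{\nu-1}|\bigr),\qquad
g_\nu=\ell_\nu\Bigl(\frac{h_\nu}{R_\nu(1-iN^{10}w)}\Bigr)^{N},
\]
and $h_{\nu+1}=h_{\nu-1}+g_\nu$. We take $N=N_\nu\ge\nu$ so large that $|h_{\nu+1}(0)|>R_{\nu+1}$ and that the derivatives of $g_\nu$ of order at most $\nu$ are bounded
\begin{itemize}
\item[(1)] by $2^{-\nu}$ where $|h_\nu|\le R_\nu/4$ or $|w|\ge N^{-9}$;
\item[(2)] by $2^{-\nu}\exp|w|^{-1/5}$ wherever $w\neq0$.
\end{itemize}
We can achieve (1) because the quotient in $g_\nu$ has modulus at most $1/2$ there, while its derivatives grow polynomially in $N$. For (2), the derivatives are at most $e^{C_\nu N}$ on $X$, and $|w|\le N^{-9}$ implies $|w|^{-1/5}\ge N^{9/5}$.

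Let $G_\nu=\{x\in X:|h_\nu(x)|<R_\nu/4\}$. The set $G_{\nu+1}$ contains $\{|g_\nu|\le1\}$. Hence it contains $\overline G_\nu$ and the points of $X$ where $\ell_\nu=0$ or $|w|\ge N_\nu^{-9}$. So $K=X\setminus\bigcup G_\nu$ is compact, contains $0$, lies in $\{w=0\}$, and misses all the hyperplanes $\{\ell_\nu=0\}$. By the open mapping theorem it contains no complex curve.

By (1), $h=\lim(h_{2\nu},h_{2\nu+1})$ exists with all derivatives, locally uniformly on $X\setminus K$. By (2) it satisfies the growth bounds. On $G_{\nu+1}\setminus G_\nu$ one component of $h$ is within $1$ of $h_\nu$, so $|h|\ge R_\nu/4-1$ there. Thus $h$ is proper.

These properties persist when a polynomial mapping of degree at most $6$ is added to $h$. Near a regular point, a curve on which $z_3,z_4,w$ are constant is a graph over $z_1$ or $z_2$. Its $6$-jet, including the base point, depends on $11$ complex parameters. Constancy of $h$ to order $6$ along this jet imposes $12$ independent affine conditions on the added polynomial. So almost every polynomial yields the last property.
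\end{proof}

\begin{proof}[Proof of Theorem 4]
Let $(\beta_j)$ be a smooth partition of unity on $\C^2$ with compact supports. Since $h$ is proper, each $\beta_j\circ h$ extends by zero to a smooth function on $X$ that vanishes near $K$. Put $\psi=\sum\epsilon_j\beta_j$, with $\epsilon_j>0$ decreasing fast enough. Then $\psi$ and each of its derivatives are bounded, and $\psi\circ h$ extends to a smooth function on $X$ that is flat on $K$ and positive elsewhere.

Let $\kappa(t)=\exp(-(\log t)^2)$, with $\kappa(0)=0$. For $Y=(Y_0,\dots,Y_3)\in\C^4$ put
\[
\phi(Y)=\kappa(|Y_0|)\Bigl(\Im\frac{Y_1}{Y_0}-\psi\Bigl(\frac{Y_2}{Y_0},\frac{Y_3}{Y_0}\Bigr)\Bigr)+\kappa(|Y|)^2P(Y,\bar Y),
\]
where $P$ is a real polynomial of degree at most $16$. This function is smooth, because $\kappa$ is flat at $0$. Let
\[
M_2=\{(Y,W)\in\C^4\times\C:\Im W=\phi(Y)\}.
\]
A complex curve in $M_2$ gives a curve $Y(t)$ in $\C^4\setminus\{0\}$, a graph over one coordinate, on which $\phi$ is harmonic. Then $\partial_t^i\partial_{\bar t}^j\phi(Y(t))=0$ for $1\le i,j\le8$. At a given point these are $64$ independent real affine conditions on $P$. They depend only on the $8$-jet of the curve, which has $56$ real parameters. So for almost every $P$ the hypersurface $M_2$ contains no complex curve. Fix such a $P$.

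On $X\setminus\{w=0\}$ we have $|\arg(i/w)|\le3\pi/4$. Using principal branches, put
\[
m=\exp\bigl(z_4-(i/w)^{1/4}\bigr),\qquad Y=(m,mw,mh),\qquad W=z_3\exp\bigl(-(i/w)^{3/5}\bigr).
\]
As $w\to0$, the quantity $\lambda=-\log|m|$ is comparable to $|w|^{-1/4}$, and $|W|\le\exp(-c|w|^{-3/5})$. By Lemma \ref{proper}, the mapping $\Phi=(Y,W)$ extends smoothly to $X$ and is flat on $\{w=0\}$. In the interior of $X$ it is holomorphic and determines $(h,z_3,z_4,w)$, so it is constant on no complex curve there.

For $w\ne0$ define
\[
\rho=\frac{\phi(Y)-\Im W}{\kappa(|m|)}=\Im w-\psi\circ h+E,\qquad
E=\frac{\kappa(|Y|)^2P-\Im W}{\kappa(|m|)} .
\]
Here $\kappa(|m|)=e^{-\lambda^2}$, with $\lambda^2$ comparable to $|w|^{-1/2}$, and $\log|Y|=-\lambda+O(|w|^{-1/5})$. So $\kappa(|Y|)^2/\kappa(|m|)$ and $W/\kappa(|m|)$ are both $O(\exp(-c|w|^{-1/2}))$. Differentiation multiplies these bounds by at most $\exp(C|w|^{-1/5})$. Hence $E$ extends smoothly to $X$ and is flat on $\{w=0\}$.

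Extend $\rho$ to a smooth real function on $\C^5$. We have $\rho(0)=0$ and $d\rho(0)=d\Im w$. Near $0$, the set $M_1=\{\rho=0\}$ is therefore a smooth graph $\Im w=g(z,\Re w)$ with $|dg|\le1/2$. Since $\rho(z,0)=-\psi\circ h\le0$, we have $g(z,0)\ge0$. Thus every point of $M_1$ with $w\ne0$ is interior to $X$, and $M_1\cap\{w=0\}\subset K$.

It follows that $f=\Phi|_{M_1}$ is a smooth CR mapping into $M_2$. It is flat at $0$ and nonzero where $w\ne0$. A complex curve in $M_1$ cannot lie in $K$, so it would have a piece in the interior of $X$. There $\Phi$ would be nonconstant on it and would produce a complex curve in $M_2$. So $M_1$ contains no complex curve.
\end{proof}

\begin{thebibliography}{BCH}
\bibitem[BB]{BB} E. Bedford and S. Bell, Extension of proper holomorphic mappings past the boundary, \emph{Manuscripta Math.} 50 (1985).
\bibitem[BC]{BC} S. Bell and D. Catlin, Regularity of CR mappings, \emph{Math. Z.} 199 (1988).
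\bibitem[BCH]{BCH} S. Berhanu, P. Cordaro and J. Hounie, \emph{An Introduction to Involutive Structures}, Cambridge Univ. Press, 2008.
\bibitem[BER]{BER} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, \emph{Real Submanifolds in Complex Space and Their Mappings}, Princeton Univ. Press, 1999.
\bibitem[BHR]{BHR} M. S. Baouendi, X. Huang and L. P. Rothschild, Nonvanishing of the differential of holomorphic mappings at boundary points, \emph{Math. Res. Lett.} 2 (1995); arXiv:math/9603203.
\bibitem[BR1]{BR1} M. S. Baouendi and L. P. Rothschild, Germs of CR maps between real analytic hypersurfaces, \emph{Invent. Math.} 93 (1988).
\bibitem[BR2]{BR2} M. S. Baouendi and L. P. Rothschild, Geometric properties of mappings between hypersurfaces in complex space, \emph{J. Differential Geom.} 31 (1990).
\bibitem[BR3]{BR3} M. S. Baouendi and L. P. Rothschild, A generalized complex Hopf lemma and its applications to CR mappings, \emph{Invent. Math.} 111 (1993).
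\bibitem[BRT]{BRT} M. S. Baouendi, L. P. Rothschild and J.-M. Tr\'epreau, On the geometry of analytic discs attached to real manifolds, \emph{J. Differential Geom.} 39 (1994).
\bibitem[BT]{BT} M. S. Baouendi and F. Treves, A property of the functions and distributions annihilated by a locally integrable system of complex vector fields, \emph{Ann. of Math.} 113 (1981).
\bibitem[DE]{DE} P. G. Dixon and J. Esterle, Michael's problem and the Poincar\'e--Fatou--Bieberbach phenomenon, \emph{Bull. Amer. Math. Soc.} 15 (1986).
\bibitem[DP]{DP} K. Diederich and S. Pinchuk, Regularity of continuous CR maps in arbitrary dimension, \emph{Michigan Math. J.} 51 (2003).
\bibitem[E]{E} P. Ebenfelt, Finite jet determination of holomorphic mappings at the boundary, \emph{Asian J. Math.} 5 (2001).
\bibitem[ER]{ER} P. Ebenfelt and L. P. Rothschild, Transversality of CR mappings, \emph{Amer. J. Math.} 128 (2006); arXiv:math/0410445.
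\bibitem[ES]{ES} P. Ebenfelt and D. N. Son, CR transversality of holomorphic mappings between generic submanifolds in complex spaces, \emph{Proc. Amer. Math. Soc.} 140 (2012); arXiv:1006.0541.
\bibitem[F]{F} J. E. Forn\ae ss, Biholomorphic mappings between weakly pseudoconvex domains, \emph{Pacific J. Math.} 74 (1978).
\bibitem[H]{H} C.-K. Han, Complete differential system for the mappings of CR manifolds of nondegenerate Levi forms, \emph{Math. Ann.} 309 (1997).
\bibitem[HL]{HL} F. R. Harvey and H. B. Lawson, On boundaries of complex analytic varieties, I, \emph{Ann. of Math.} 102 (1975).
\bibitem[HM]{HM} J. Hounie and P. Malagutti, On the convergence of the Baouendi--Treves approximation formula, \emph{Comm. Partial Differential Equations} 23 (1998).
\bibitem[M]{M} J. Merker, Propagation of analyticity for essentially finite $C^\infty$-smooth CR mappings, arXiv:math/0404127.
\bibitem[P]{P} Y. Pan, A characterization of the finite multiplicity of a CR mapping, arXiv:math/9509201.
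\bibitem[S]{S} G. Stolzenberg, A hull with no analytic structure, \emph{J. Math. Mech.} 12 (1963).
\bibitem[T]{T} A. E. Tumanov, Extension of CR functions into a wedge from a manifold of finite type, \emph{Mat. Sb.} 136 (1988).
\bibitem[Tr]{Tr} F. Treves, \emph{Hypo-Analytic Structures: Local Theory}, Princeton Univ. Press, 1992.
\end{thebibliography}
\end{document}
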